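\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oR}{\overline{\mathcal{R}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ox}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\hgt}{\operatorname{ht}}

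\begin{document}
\title{A Short Proof of the Cluster Realization of $\cU_q(\g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ip's theorem that, for every simple Lie algebra $\g$, the Drinfeld double $\fD_\g$ embeds into the quantum torus algebra $\cD_\g$, and $\cU_q(\g)$ embeds into a central quotient of $\cD_\g$. The image of each generator $\be_i$ is obtained from a ratio of two matrix coefficients of a fundamental representation, whose denominator is a monomial. The same monomial forces the Serre relations. One argument covers all types and all reduced words, with no braid moves, mutations, positive representations or classical limit. The factorization of the reduced $R$-matrix into $2l(w_0)$ quantum dilogarithms, and then into four blocks, follows from the same computation.
\end{abstract}

{\small\textbf{Keywords.} Quantum groups, quantum torus, Feigin's homomorphism, cluster algebra, $R$-matrix}

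\tableofcontents

%==========================================================
\section{Introduction}\label{sec:intro}

Let $\g$ be a complex simple Lie algebra of rank $n$, and let $\bi$ be a reduced word, of length $N$, for the longest element of its Weyl group. Feigin's homomorphism maps one half of $\cU_q(\g)$ to a quantum torus by sending each Chevalley generator to a sum of $q$-commuting variables. Schrader and Shapiro \cite{SS} in type $A$, and Ip \cite{Ip} in every type, realized the whole quantum group in a cluster torus $\cD_\g$ of rank $2N+2n$. There the generators $\bff_i$ are still given by Feigin's formula. The work lies in finding Laurent polynomials for the $\be_i$, checking the relations, and proving injectivity.

\subsection{Quantum group embeddings via matrix coefficients}

The \textbf{main result} of this paper (Theorem \ref{main}) is a new proof of \cite[Theorem 4.14]{Ip}: for every $\g$ and every $\bi$ there are algebra embeddings
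\[
\iota:\fD_\g\hookrightarrow\cD_\g,\qquad
\cU_q(\g)\hookrightarrow\cD_\g/\langle\iota(\bK_i)\iota(\bK_i')-1\rangle .
\]

We know of two earlier proofs in general type. The one in \cite{Ip} starts from the positive representations of \cite{FI,Ip2,Ip3}. The generator $\be_i$ is written down for a word ending in $i$ and is carried to $\bi$ by braid moves, each consisting of $1$, $3$ or $11$ pairs of mutations. Injectivity is deduced by specializing the representations. The proof of Goncharov and Shen \cite{GS} quantizes potential functions on a moduli space of local systems. It uses the cluster structure of that space, a braid group action, and specialization at $q=1$. It also gives more, namely Laurentness in every cluster; see \cite{IY,Sh} for further results in that direction.

Our proof stays in one torus, and has three steps.
\begin{itemize}
\item[(1)] Let a product of $N$ quantum dilogarithms act on the $i$-th fundamental representation. Its matrix coefficient from the lowest to the highest weight is a monomial $\Delta_i$. Dividing a neighboring coefficient by $\Delta_i$ gives one half of $\iota(\be_i)$, and the other half is its mirror image.
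\item[(2)] The monomial $\Delta_i$ is also a polynomial in Feigin's generators. A Serre expression in the elements from (1) commutes with these generators, hence with every $\Delta_i$. Its degree makes this impossible unless it is zero.
\item[(3)] For a suitable grading, the leading parts of $\iota(\be_i)$ and $\iota(\bff_i)$ lie in opposite halves of the torus. This gives injectivity.
\end{itemize}
The only inputs are the textbook facts (F1)--(F3) of Section \ref{sec:def}, none of which concerns quantum tori.

\subsection{Factorization of the universal $R$-matrix}

The identity behind step (1) also gives the factorizations of the reduced $R$-matrix in \cite[Theorem 9.5, Corollary 9.6]{Ip}, without any pentagon identity. We do not treat the further splitting of these factors into mutations, or the half-Dehn twist of \cite[Section 10]{Ip}.

\subsection{Sources of the ideas}

Several ingredients are known. Berenstein \cite{Ber} described Feigin's map by an ordered product of $q$-exponentials, identified this product with the image of the canonical element, and produced monomials from extremal vectors; see also Joseph \cite{Jo}. Lemma \ref{extremal} and Theorem \ref{Rfac} are versions of Berenstein's results. Lemma \ref{transfer} is the computation of \cite[Lemmas 11.1, 11.2]{Ip}, which is used there only for the $R$-matrix, after the embedding has been built. We prove all three here.

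At $q=1$ our ratio of matrix coefficients is a summand of the Berenstein--Kazhdan potential \cite{BK}, expanded over $\bi$-trails as in \cite{BZ}. That potentials quantize to Chevalley generators is the idea of \cite{GS}. Making a skew derivation inner by inverting a normal element is a familiar device in ring theory; see for instance \cite{GY}. The splitting of a Drinfeld double into two Heisenberg doubles goes back to Kashaev \cite{Ka}, and appears in the present setting in \cite{IpP}. What we add is the direct verification of the relations from the ratio formula, in particular step (2), and the resulting short route to injectivity.

\subsection{Outline of the paper}

Section \ref{sec:def} fixes notation. Section \ref{sec:tori} presents $\cD_\g$ in convenient generators. The main theorem is proved in Section \ref{sec:emb}. Section \ref{sec:explicit} compares the result with the formulas of \cite{Ip}, and Section \ref{sec:R} treats the $R$-matrix. These last two sections are not needed for the main theorem.

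%==========================================================
\section{Notations and definitions of $\cU_q(\g)$}\label{sec:def}

Let $\al_i,\om_i,s_i$ $(i\in I)$ be the simple roots, fundamental weights and simple reflections. Let $Q$ be the root lattice, with height function $\hgt$. Normalize the invariant form so that long roots have square length $2$, and put
\[
a_{ij}=\frac{2(\al_i,\al_j)}{(\al_i,\al_i)},\qquad q_i=q^{(\al_i,\al_i)/2}.
\]
Here $q$ is a formal parameter, and the ground field is $\Bbbk=\mathbb{C}(q_i:i\in I)$. We fix an arbitrary reduced word $\bi=(i_1,\dots,i_N)$ of the longest element $w_0$.

\begin{Def}
Let $\cF$ be the free algebra on $\theta_i$ $(i\in I)$, graded by $|\theta_i|=\al_i$. Let $\cS$ be the ideal generated by the Serre elements
\[
\sum_{r=0}^{1-a_{ij}}(-1)^r\begin{bmatrix}1-a_{ij}\\ r\end{bmatrix}_{q_i}\theta_i^{r}\theta_j\theta_i^{1-a_{ij}-r},\qquad i\neq j,
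\]
with symmetric $q$-binomial coefficients. It is stable under reversal of words. For $x\in\cF$ and a family $a=(a_i)_{i\in I}$ in an algebra, $x(a)$ denotes the image of $x$ under $\theta_i\mapsto a_i$. We call $a$ a \emph{Serre family} if $x(a)=0$ for all $x\in\cS$.

Define linear maps $\partial_j,\partial_j'$ on $\cF$ by $\partial_j\theta_i=\partial_j'\theta_i=\delta_{ij}$ and
\[
\partial_j(xy)=q^{(\al_j,|y|)}\partial_j(x)y+x\,\partial_j(y),\qquad
\partial_j'(xy)=\partial_j'(x)y+q^{(\al_j,|x|)}x\,\partial_j'(y).
\]
\end{Def}

\begin{Def}
The algebra $\fD_\g$ is generated by two Serre families $(\be_i)$, $(\bff_i)$ and commuting invertible elements $\bK_i,\bK_i'$, subject to
\begin{gather}
\begin{aligned}
\bK_i\be_j&=q^{(\al_i,\al_j)}\be_j\bK_i,&\qquad \bK_i\bff_j&=q^{-(\al_i,\al_j)}\bff_j\bK_i,\\
\bK_i'\be_j&=q^{-(\al_i,\al_j)}\be_j\bK_i',& \bK_i'\bff_j&=q^{(\al_i,\al_j)}\bff_j\bK_i',
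\end{aligned}\label{KE}\\
[\be_i,\bff_j]=\delta_{ij}(q_i-q_i\inv)(\bK_i'-\bK_i).\label{EF}
\end{gather}
We put $\cU_q(\g)=\fD_\g/\langle\bK_i\bK_i'-1\rangle$. These are the rescaled generators of \cite[Section 2]{Ip}.
\end{Def}

We use the following standard facts. The first two are \cite[1.2.13, 1.2.15]{Lu} and \cite[1.2.6]{Lu}, since $\cF/\cS$ is Lusztig's algebra $\mathbf{f}$ by \cite[1.4.3, 33.1]{Lu}. For the third see \cite[Chapters 2 and 5]{Ja}.
\begin{itemize}
\item[(F1)] Let $x\in\cF$ be homogeneous of nonzero degree. Then $x\in\cS$ if and only if $\partial_jx\in\cS$ for all $j$. The same holds with $\partial_j'$ in place of $\partial_j$.
\item[(F2)] If $a,b$ are Serre families with $b_ja_i=q^{(\al_i,\al_j)}a_ib_j$ for all $i,j$, then $(a_i+b_i)$ is a Serre family.
\item[(F3)] The simple $\cU_q(\g)$-module $V=\bigoplus_\mu V_\mu$ of highest weight $\om_i$ is finite dimensional. Its weight multiplicities are invariant under the Weyl group, and its lowest weight is $w_0\om_i$. Here $\bK_j$ and $\bK_j'$ act on $V_\mu$ by $q^{(\al_j,\mu)}$ and $q^{-(\al_j,\mu)}$. For each $j$, the module $V$ is a direct sum of the usual simple $\cU_{q_j}(\mathfrak{sl}_2)$-modules.
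\end{itemize}

%==========================================================
\section{The quantum torus algebra $\cD_\g$}\label{sec:tori}

\subsection{Feigin variables for the doubled word}

Let $J_\pm=\{\pm1,\dots,\pm N\}$ and $J=J_-\cup J_+$, and put $i_{-k}=i_k$.

\begin{Def}
Let $\cT$ be the quantum torus with invertible generators $t_k$ $(k\in J)$ and $K_i,K_i'$ $(i\in I)$, where the $K_i,K_i'$ commute with each other and
\begin{equation}\label{rel}
t_lt_k=q^{(\al_{i_k},\al_{i_l})}t_kt_l\quad(k<l),\qquad
K_i't_k=q^{(\al_i,\al_{i_k})}t_kK_i',\qquad
K_it_k=q^{-(\al_i,\al_{i_k})}t_kK_i.
\end{equation}
A \emph{monomial} is a nonzero scalar multiple of a Laurent monomial in the generators.
\end{Def}

The elements $K_iK_i'$ are central. The relations are preserved by the $\Bbbk$-linear anti-involution
\[
\sigma:\quad t_k\longleftrightarrow t_{-k},\qquad K_i\longleftrightarrow K_i'.
\]
Let $\cT^\pm$ be the subtorus on the $t_k$ with $k\in J_\pm$, and $\cT^0$ the subtorus on the $K_i,K_i'$. Multiplication gives a linear isomorphism
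\begin{equation}\label{tri}
\cT^-\ox\cT^+\ox\cT^0\simeq\cT .
\end{equation}
Grade $\cT$ by $Q$, with $|t_k|=\al_{i_k}$ and $|K_i|=|K_i'|=0$. For $\beta=\sum b_i\al_i\in Q$ put
\[
K'_\beta=\prod_i(K_i')^{b_i},\qquad \cH_\beta=K_\beta'\,\cT^+_{-\beta}.
\]
Then $\cH_\beta\cH_\gamma\subset\cH_{\beta+\gamma}$, and \eqref{rel} shows that
\begin{equation}\label{halves}
\cH_\beta\text{ commutes with }\cT^-,\qquad \sigma(\cH_\beta)\text{ commutes with }\cT^+.
\end{equation}

\begin{Lem}\label{mono}
Let $k\le N$, and let $\nu=(\nu_0,\dots,\nu_k)$ be weights with $\nu_l-\nu_{l-1}=b_l\al_{i_l}$, $b_l\in\mathbb{Z}$. Put $t^\nu=t_k^{b_k}\cdots t_1^{b_1}$. Then for $1\le l\le k$,
\[
t^\nu t_l=q^{(\al_{i_l},\,\nu_0+\nu_k)-(\al_{i_l},\,\nu_{l-1}+\nu_l)}\,t_lt^\nu ,
\]
and the second term of the exponent vanishes if $\nu_l=s_{i_l}\nu_{l-1}$.
\end{Lem}
\begin{proof}
The factors of index greater than $l$ contribute $(\al_{i_l},\nu_k-\nu_l)$ to the exponent, and those of index less than $l$ contribute $-(\al_{i_l},\nu_{l-1}-\nu_0)$. Finally, $(\al_j,\mu+s_j\mu)=0$ for every weight $\mu$.
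\end{proof}

\subsection{Cluster variables}\label{sec:cluster}

We recall the torus $\cD_\g$ of \cite[Section 4.3]{Ip} and identify it with $\cT$.

The roots $\gamma_k=s_{i_N}\cdots s_{i_{k+1}}\al_{i_k}$, $1\le k\le N$, list the positive roots without repetition. Let $k(i)$ be the index with $\gamma_{k(i)}=\al_i$. We have $k(i_N)=N$, and a braid move reverses the roots $\gamma_k$ in its block and keeps the others. Thus $k(i)$ is the position of the ``initial term'' prescribed by the rules in \cite[Theorem 4.9]{Ip}.

The relations of $\cD_\g$ are read off from the formal exponentials
\[
t_{\pm k}=e\Big(2p_k\pm\big(2\lambda_{i_k}+v_k+\sum_{l<k}a_{i_l,i_k}v_l\big)\Big),\qquad
K_i'=e\Big(2\lambda_i+\sum_{l=1}^Na_{i_l,i}v_l\Big),\qquad
X_{e_i^0}=e(-2v_{k(i)}).
\]
Here $e(v_k)e(2p_k)=q_{i_k}e(2p_k)e(v_k)$, all other pairs of variables commute, and the $\lambda_i$ are scalars. The $t_k$ are the terms called $F_i^{r,\pm}$ in \cite{Ip}. So the $t_k$ and $K_i'$ satisfy \eqref{rel}, and
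\begin{equation}\label{Xe}
X_{e_i^0}\,t_{\pm k(i)}=q_i^{-2}\,t_{\pm k(i)}X_{e_i^0},\qquad
X_{e_i^0}\text{ commutes with all other }t_l\text{ and with all }K_j',\ X_{e_j^0}.
\end{equation}
Let $l_1<\dots<l_{2n_i}$ be the indices $l\in J$ with $i_l=i$, and put
\begin{equation}\label{Xf}
X_{f_i^{-n_i}}=t_{l_1},\qquad
X_{f_i^{r-n_i}}=q_it_{l_{r+1}}t_{l_r}\inv\quad(0<r<2n_i),\qquad
X_{f_i^{n_i}}=q_iK_i't_{l_{2n_i}}\inv .
\end{equation}
By definition, $\cD_\g$ is the quantum torus on the $2N+2n$ symbols $X_{f_i^r},X_{e_i^0}$ with the resulting commutation relations. The substitution \eqref{Xf} is invertible. Hence $\cD_\g$ is equally the quantum torus on $t_k,K_i',X_{e_i^0}$, where the $t_k,K_i'$ commute as in $\cT$ and \eqref{Xe} holds.

\begin{Prop}\label{same}
There is an isomorphism $\cD_\g\simeq\cT$ which fixes all $t_k$ and $K_i'$ and sends each $X_{e_i^0}$ to a monomial.
\end{Prop}
\begin{proof}
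Fix $i$ and let $k=k(i)$. Put $\nu_l=0$ for $l<k$, $\nu_k=-\al_{i_k}$, and $\nu_l=s_{i_l}\nu_{l-1}$ for $k<l\le N$. Then $\nu_N=-\al_i$, so $m_i:=K_i't^\nu$ lies in $\cH_{\al_i}$. By Lemma \ref{mono} and \eqref{halves}, $m_it_k=q_i^2t_km_i$, and $m_i$ commutes with every other $t_l$, $l\in J$. Applying $\sigma$, we see that
\[
Z_i:=q_i\,\sigma(m_i)\,m_i\inv
\]
has the relations \eqref{Xe} with the $t_l$. It has degree $0$, so it commutes with $\cT^0$. Each $Z_j$ is $K_j(K_j')\inv$ times a monomial in the ratios $t_{-l}t_l\inv$, so it commutes with $Z_i$. Thus $X_{e_i^0}\mapsto Z_i$ defines a homomorphism. It is bijective because $Z_i$ is $K_i$ times a monomial in the $t_l$ and $K_i'$.
\end{proof}

From now on we identify $\cD_\g$ with $\cT$ in this way.

%==========================================================
\section{Embedding of $\cU_q(\g)$ into $\cD_\g$}\label{sec:emb}

\subsection{Statement of the theorem}

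The quantum dilogarithm, written $g_{b_i}$ in \cite{Ip}, is the power series
\[
g_i(u)=\sum_{a\ge0}c_{i,a}u^a,\qquad c_{i,0}=1,\qquad c_{i,a}=-\frac{q_i^{a-1}}{q_i^a-q_i^{-a}}\,c_{i,a-1}.
\]

\begin{Def}
For $L\subset J$ put
\[
f_j^L=\sum_{k\in L,\ i_k=j}t_k,\qquad G_L=\prod_{k\in L}g_{i_k}(\be_{i_k}\ox t_k),
\]
where $k$ decreases from left to right. Thus $G_L$ is a power series in the $t_k$ with coefficients in $\fD_\g$. We write $f_j^\pm=f_j^{J_\pm}$ and $[k]=\{1,\dots,k\}$.

Fix $i\in I$, let $V$ be as in (F3), and let $v_-$ be a lowest weight vector. For $\eta\in V^*$ and $0\le k\le N$ put
\[
\ph_k(\eta)=(\eta\ox1)\,G_{[k]}\,(v_-\ox1)\in\cT^+ .
\]
This is a finite sum, since the $\be_j$ act nilpotently on $V$. We regard $V^*$ as a right module. We say that $\eta$ \emph{lives on} $\mu$ if it vanishes on all weight spaces other than $V_\mu$. Let $\xi\ne0$ live on $\om_i$, and put $\Delta_i=\ph_N(\xi)$.
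\end{Def}

\begin{Thm}\label{main}
Each $\Delta_i$ is a monomial, so that
\begin{equation}\label{eplus}
e_i^+:=\frac{q_i}{q_i\inv-q_i}\,K_i'\,\ph_N(\xi\be_i)\,\Delta_i\inv,\qquad e_i^-:=\sigma(e_i^+)
\end{equation}
belong to $\cD_\g$. The assignment
\[
\be_i\mapsto e_i:=e_i^++e_i^-,\qquad \bff_i\mapsto f_i:=f_i^-+f_i^+,\qquad \bK_i\mapsto K_i,\qquad \bK_i'\mapsto K_i'
\]
defines an algebra embedding $\iota:\fD_\g\hookrightarrow\cD_\g$. It induces an embedding
\[
\cU_q(\g)\hookrightarrow\cD_\g/\langle K_iK_i'-1: i\in I\rangle .
\]
\end{Thm}

\subsection{Matrix coefficients}

\begin{Lem}\label{transfer}
For all $L\subset J$ and $j\in I$,
\[
G_L\,(\bff_j\ox1+\bK_j'\ox f_j^L)=(\bff_j\ox1+\bK_j\ox f_j^L)\,G_L .
\]
\end{Lem}
\begin{proof}
Relations \eqref{KE} and \eqref{EF} give
\[
[\be_j^a,\bff_j]=q_j^{1-a}(q_j^a-q_j^{-a})(\be_j^{a-1}\bK_j'-\bK_j\be_j^{a-1}),
\]
that is, $[c_{j,a}\be_j^a,\bff_j]=c_{j,a-1}(\bK_j\be_j^{a-1}-\be_j^{a-1}\bK_j')$. Tensoring with $t_k^a$ and summing, we get
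\[
G_{\{k\}}(\bff_j\ox1+\bK_j'\ox t_k)=(\bff_j\ox1+\bK_j\ox t_k)G_{\{k\}}\qquad\text{if }i_k=j .
\]
If $i_k\ne j$, then $G_{\{k\}}$ commutes with $\bff_j\ox1$. In both cases, \eqref{KE} and \eqref{rel} show that $G_{\{k\}}$ commutes with $\bK_{i_l}\ox t_l$ for $l<k$ and with $\bK_{i_l}'\ox t_l$ for $l>k$. Now conjugate $\bff_j\ox1+\bK_j'\ox f_j^L$ by the $G_{\{k\}}$, $k\in L$, in increasing order. This replaces $\bK_j'$ by $\bK_j$ one term at a time.
\end{proof}

Put $\mu_0=w_0\om_i$. Apply the lemma with $L=[k]$ to $v_-\ox 1$, and use $\bff_jv_-=0$. For $\eta$ living on $\mu$ we obtain
\begin{equation}\label{key}
\ph_k(\eta\bff_j)=q^{-(\al_j,\mu_0)}\,\ph_k(\eta)\,f_j^{[k]}-q^{(\al_j,\mu)}\,f_j^{[k]}\,\ph_k(\eta).
\end{equation}
Note also that $\ph_k(\eta)$ has degree $\mu-\mu_0$.

\begin{Lem}\label{extremal}
The element $\Delta_i$ is a monomial of degree $\om_i-w_0\om_i$. It lies in the subalgebra generated by the $f_j^+$, and
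\begin{equation}\label{normal}
\Delta_i\,y=q^{(\om_i+w_0\om_i,\,|y|)}\,y\,\Delta_i\qquad\text{for homogeneous }y\in\cT^+ .
\end{equation}
\end{Lem}
\begin{proof}
Define $\mu_k=s_{i_k}\mu_{k-1}=\mu_{k-1}+b_k\al_{i_k}$, so that $\mu_N=\om_i$. The weight $\mu_{k-1}-\al_{i_k}$ is conjugate to $\mu_0-s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$, which lies below $\mu_0$ because $\bi$ is reduced. So it is not a weight of $V$. Hence $b_k\ge0$, and the lines $V_{\mu_{k-1}}$ and $V_{\mu_k}$ are the bottom and the top of a simple $\cU_{q_{i_k}}(\mathfrak{sl}_2)$-module of dimension $b_k+1$.

Let $\xi_0$ live on $\mu_0$ with $\xi_0(v_-)=1$, and put $\xi_k=\xi_{k-1}\bff_{i_k}^{b_k}$. Then $\xi_k\neq0$ lives on $\mu_k$. Moreover $\xi_k\be_{i_k}^a$ is a nonzero multiple of $\xi_{k-1}\bff_{i_k}^{b_k-a}$ for $a\le b_k$, and is zero for $a>b_k$. We may take $\xi=\xi_N$. Since $\ph_N(\xi_0)=1$, repeated use of \eqref{key} expresses $\Delta_i$ as a polynomial in the $f_j^+$.

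We claim that $\ph_k(\xi_k)$ is a nonzero multiple of $t_k^{b_k}\cdots t_1^{b_1}$. This is clear for $k=0$. Assume it for $k-1$, and put $j=i_k$. Lemma \ref{mono} for $(\mu_0,\dots,\mu_{k-1})$ gives
\[
\ph_{k-1}(\xi_{k-1})\,f_j^{[k-1]}=q^{(\al_j,\,\mu_0+\mu_{k-1})}f_j^{[k-1]}\,\ph_{k-1}(\xi_{k-1}).
\]
By \eqref{key}, $\ph_{k-1}(\xi_{k-1}\bff_j^{r})=0$ for $r=1$, and then for every $r\ge1$. Therefore in
\[
\ph_k(\xi_k)=\sum_{a\ge0}c_{j,a}\,t_k^a\,\ph_{k-1}(\xi_k\be_j^a)
\]
exactly the term $a=b_k$ survives. This proves the claim. Lemma \ref{mono} for $(\mu_0,\dots,\mu_N)$ now gives \eqref{normal}.
\end{proof}

In particular \eqref{eplus} makes sense, and $e_i^+\in\cH_{\al_i}$.

\subsection{Relations in one half of the torus}

\begin{Prop}\label{heis}
We have $[e_i^+,f_j^+]=\delta_{ij}(q_i-q_i\inv)K_i'$.
\end{Prop}
\begin{proof}
The covector $\eta=\xi\be_i$ lives on $\om_i-\al_i$. Since $\xi\bff_j=0$, relation \eqref{EF} gives $\eta\bff_j=-\delta_{ij}(q_i-q_i\inv)^2\xi$. Write $\ph_N(\eta)=u\Delta_i$ in \eqref{key}, move $\Delta_i$ to the right by \eqref{normal}, and cancel it. The result is
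\[
-\delta_{ij}(q_i-q_i\inv)^2=q^{(\al_j,\om_i)}\big(uf_j^+-q^{-(\al_i,\al_j)}f_j^+u\big)
=q^{(\al_j,\om_i)}(K_i')\inv\,[K_i'u,f_j^+].
\]
As $q^{(\al_i,\om_i)}=q_i$, this is the assertion.
\end{proof}

\begin{Lem}\label{rigid}
Let $\beta\neq0$. If $z\in\cH_\beta$ commutes with every $f_j^+$, then $z=0$.
\end{Lem}
\begin{proof}
By Lemma \ref{extremal}, $z$ commutes with every $\Delta_i$. On the other hand, \eqref{rel} and \eqref{normal} give
\[
\Delta_iz=q^{-(\om_i-w_0\om_i,\,\beta)-(\om_i+w_0\om_i,\,\beta)}\,z\Delta_i=q^{-2(\om_i,\beta)}\,z\Delta_i .
\]
Choose $i$ with $(\om_i,\beta)\ne0$.
\end{proof}

\begin{Prop}\label{serre}
For homogeneous $x\in\cF$ we have
\[
x(e^+)=0\iff x\in\cS\iff x(f^+)=0 .
\]
The same holds for $e^-$ and $f^-$.
\end{Prop}
\begin{proof}
Proposition \ref{heis} and the Leibniz rule give
\begin{align}
[x(e^+),f_j^+]&=(q_j-q_j\inv)\,K_j'\,(\partial_j'x)(e^+),\label{d1}\\
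[e_j^+,x(f^+)]&=(q_j-q_j\inv)\,(\partial_jx)(f^+)\,K_j'.\label{d2}
\end{align}
We use induction on $\hgt|x|$, the case $|x|=0$ being trivial.

Since $x(e^+)\in\cH_{|x|}$, Lemma \ref{rigid} and \eqref{d1} show that $x(e^+)=0$ if and only if $(\partial_j'x)(e^+)=0$ for all $j$. By induction and (F1), this is equivalent to $x\in\cS$.

If $x(f^+)=0$, then \eqref{d2}, induction and (F1) give $x\in\cS$. Conversely, $(f_j^{\{k\}})_{j\in I}$ has only one nonzero member, so it is a Serre family. Adding one index at a time in increasing order, we see from (F2) that $(f_j^L)_{j\in I}$ is a Serre family for every $L\subset J$.

The last statement follows by applying $\sigma$, since $\cS$ is stable under reversal.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\textbf{Relations.} The elements $e_i$ and $f_i$ have degrees $-\al_i$ and $\al_i$, which gives \eqref{KE}. By \eqref{halves}, $[e_i^+,f_j^-]=[e_i^-,f_j^+]=0$. So Proposition \ref{heis} and its image under $\sigma$ give
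\[
[e_i,f_j]=[e_i^+,f_j^+]+[e_i^-,f_j^-]=\delta_{ij}(q_i-q_i\inv)(K_i'-K_i).
\]
We have just seen that $(f_j)=(f_j^J)$, $(e_j^+)$ and $(e_j^-)$ are Serre families. Since $e_j^-\in\cT^-K_j$ and $e_i^+$ commutes with $\cT^-$, we have
\begin{equation}\label{ee}
e_j^-e_i^+=q^{(\al_i,\al_j)}e_i^+e_j^- .
\end{equation}
By (F2), $(e_j)$ is a Serre family. Hence $\iota$ is a homomorphism.

\medskip\noindent
\textbf{Injectivity.} Let $B\subset\cF$ be a set of homogeneous elements representing a basis of $\cF/\cS$. By the defining relations, $\fD_\g$ is spanned by the products $y(\bff)\,x(\be)\,\mathbf{h}$, where $x,y\in B$ and $\mathbf{h}$ runs over the products of integer powers of the $\bK_i,\bK_i'$. It suffices to show that their images $y(f)\,x(e)\,h$ are linearly independent.

Consider the $\mathbb{Z}$-grading of $\cT$ in which $t_k$ has degree $1$ for $k<0$ and all other generators have degree $0$. Then $f_i^-,f_i^+,e_i^+,e_i^-$ have degrees $1,0,0,-1$. Hence
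\[
y(f)\,x(e)\,h=y(f^-)\,x(e^+)\,h+(\text{terms of degree less than }\hgt|y|).
\]
Given a nontrivial linear relation among the left hand sides, take its component in degree $\max\hgt|y|$, the maximum being over the terms that occur. This is a nontrivial relation among the elements $y(f^-)x(e^+)h$. Under \eqref{tri} these elements are
\[
y(f^-)\ \ox\ x(e^+)K'_{-|x|}\ \ox\ K'_{|x|}h .
\]
By Proposition \ref{serre}, applied in each $Q$-degree, the first factors $(y\in B)$ are linearly independent, and so are the second factors $(x\in B)$. For fixed $x$ the third factors form a basis of $\cT^0$. So no such relation exists, and $\iota$ is injective.

\medskip\noindent
\textbf{The quotient.} Since the $K_iK_i'$ are central, \eqref{tri} descends to
\[
\cT/\langle K_iK_i'-1\rangle\simeq\cT^-\ox\cT^+\ox\Bbbk[(K_i')^{\pm1}:i\in I],
\]
and the $\mathbb{Z}$-grading descends as well. The algebra $\cU_q(\g)$ is spanned by the products $y(\bff)x(\be)\mathbf{h}$ in which $\mathbf{h}$ involves only the $\bK_i'$. The preceding argument applies to them unchanged. \qed

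%==========================================================
\section{Explicit embedding of $\cU_q(\g)$}\label{sec:explicit}

\subsection{Toy example: Type $A_2$}

Let $\bi=(1,2,1)$ and $c=c_{i,1}=(q\inv-q)\inv$. Both fundamental representations have dimension $3$. With $\xi$ suitably normalized,
\begin{align*}
\Delta_1&=c^2t_3t_2,&\ph_3(\xi\be_1)&=c\,t_2,& e_1^+&=qK_1't_3\inv,\\
\Delta_2&=c^2t_2t_1,&\ph_3(\xi\be_2)&=c\,(t_1+t_3),& e_2^+&=qK_2'(t_1+t_3)t_1\inv t_2\inv .
\end{align*}
The monomials in the proof of Proposition \ref{same} are $m_1=K_1't_3\inv$ and $m_2=K_2't_3t_2\inv t_1\inv$. In the cluster variables we find
\[
e_1=X_{f_1^2}\big(1+qX_{e_1^0}\big),\qquad
e_2=X_{f_2^1}\Big(1+qX_{f_1^1}\big(1+qX_{e_2^0}(1+qX_{f_1^{-1}})\big)\Big).
\]
These are the sums along the two $E_i$-paths of \cite[Section 6.1]{Ip}.

\subsection{Uniqueness}

In general type the comparison needs no computation, because the other generators determine the $e_i$.

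\begin{Prop}\label{unique}
A homomorphism $\iota':\fD_\g\to\cD_\g$ which agrees with $\iota$ on all $\bff_j,\bK_j,\bK_j'$ is equal to $\iota$.
\end{Prop}
\begin{proof}
The element $z=\iota'(\be_i)-e_i$ has degree $-\al_i$ by \eqref{KE}, and commutes with all $f_j$ by \eqref{EF}. Suppose $z\neq0$. After passing to a component along the monomial basis of $\cT^0$ and multiplying by powers of the central $K_jK_j'$, we may assume $z\in\cT^-\cT^+K'_\nu$ for some $\nu\in Q$.

Give $t_k$ the degree $\operatorname{sgn}k$ and $\cT^0$ the degree $0$. Let $d_{\max}\ge d_{\min}$ be the extreme degrees occurring in $z$. The top component of $z$ commutes with all $f_j^+$, hence with all $\Delta_j$. As $\Delta_j$ is a monomial, it commutes with each monomial of that component. Take one such monomial, lying in $\cT^-_{\beta^-}\cT^+_{\beta^+}K'_\nu$. By \eqref{rel} and \eqref{normal},
\[
(\om_j+w_0\om_j,\ \beta^+)+(\om_j-w_0\om_j,\ \beta^--\nu)=0\qquad\text{for all }j.
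\]
Since $\beta^++\beta^-=-\al_i$, this says $w_0(\beta^+-\beta^-+\nu)=\al_i+\nu$. Taking heights gives $d_{\max}=-1-2\hgt\nu$. The same argument for $\sigma(z)$, where $\nu$ becomes $-\nu$, gives $-d_{\min}=-1+2\hgt\nu$. Thus $d_{\max}-d_{\min}=-2$, a contradiction.
\end{proof}

\begin{Rem}
The embedding of \cite{Ip} agrees with $\iota$ on $\bff_i$ and $\bK_i'$, and sends $\bK_i$ to $X_{e_i^0}$ times a monomial in the $X_{f_j^r}$. This image is $z_iK_i$ for a monomial $z_i$ in the $t_k,K_j'$, and the relations of $\bK_i$ with $\bff_j,\bK_j'$ force $z_i$ to be central. By Proposition \ref{unique}, that embedding is $\iota$ followed by the automorphism of $\cT$ which fixes $t_k,K_j'$ and sends $K_i$ to $z_iK_i$. So, up to this normalization of the $X_{e_i^0}$, formula \eqref{eplus} gives the same embedding as \cite{Ip} in every type.
\end{Rem}

%==========================================================
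\section{Factorization of the $R$-matrix}\label{sec:R}

The reduced $R$-matrix is a series $\oR=\sum_{\beta\ge0}\oR_\beta$ with $\oR_0=1\ox1$ and $\oR_\beta\in\cF_\beta(\be)\ox\cF_\beta(\bff)$; see \cite[Chapter 4]{Lu}. We use the conventions of \cite[Section 9.3]{Ip}. The only property we need is the braiding relation for $\bff_j$, which after removal of the Cartan factor reads
\begin{equation}\label{braid}
\oR\,(\bff_j\ox1+\bK_j'\ox\bff_j)=(\bff_j\ox1+\bK_j\ox\bff_j)\,\oR .
\end{equation}

\begin{Thm}\label{Rfac}
We have $(1\ox\iota)(\oR)=G_J$. Consequently
\[
(\iota\ox\iota)(\oR)=g_{i_N}(e_{i_N}\ox t_N)\cdots g_{i_1}(e_{i_1}\ox t_1)\cdot
g_{i_1}(e_{i_1}\ox t_{-1})\cdots g_{i_N}(e_{i_N}\ox t_{-N}).
\]
\end{Thm}
\begin{proof}
Write $(1\ox\iota)(\oR)-G_J=\sum_\beta Y_\beta$ with $Y_\beta\in\cF_\beta(\be)\ox\cT_\beta$. Then $Y_0=0$. By \eqref{braid} and Lemma \ref{transfer}, a nonzero $Y_\beta$ of least height commutes with all $\bff_j\ox1$. So it suffices to show that $x(\be)=0$ whenever $x\in\cF_\beta$, $\beta\ne0$, and $x(\be)$ commutes with all $\bff_j$. We have
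\[
[x(\be),\bff_j]=(q_j-q_j\inv)\big(\bK_j'\,(\partial_j'x)(\be)-(\partial_jx)(\be)\,\bK_j\big).
\]
The linear independence proved in Section \ref{sec:proof} gives $\partial_jx\in\cS$ for all $j$. Hence $x\in\cS$ by (F1).
\end{proof}

\begin{Cor}
For $L\subset J$ put $R_L^\pm=\prod_{k\in L}g_{i_k}(e_{i_k}^\pm\ox t_k)$, with $k$ decreasing from left to right. Then
\[
(\iota\ox\iota)(\oR)=R_{J_+}^-\,R_{J_+}^+\,R_{J_-}^-\,R_{J_-}^+ .
\]
\end{Cor}
\begin{proof}
By the $q$-binomial theorem, $g_i(u+w)=g_i(u)g_i(w)$ when $uw=q_i^2wu$. So \eqref{ee} gives
\[
g_{i_k}(e_{i_k}\ox t_k)=g_{i_k}(e_{i_k}^-\ox t_k)\,g_{i_k}(e_{i_k}^+\ox t_k).
\]
For $k>l$, the elements $e_{i_k}^+\ox t_k$ and $e_{i_l}^-\ox t_l$ commute by \eqref{ee} and \eqref{rel}. Hence within each of $J_+$ and $J_-$ the factors containing $e^-$ can be moved to the left.
\end{proof}

These are the four blocks $R_4R_3R_2R_1$ of \cite[Corollary 9.6]{Ip}, where our $e_i^\pm$ are denoted $\be_i^\mp$.

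%==========================================================
\end{document}
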